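\documentclass{amsart}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\CP}{{\mathbb {CP}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pev}{P_{\mathrm{ev}}}
\newcommand{\Podd}{P_{\mathrm{odd}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Local lacunas at parabolic singularities]{Local Petrovskii lacunas at
parabolic singularities of wavefronts: a proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V.A.~Vassiliev's theorem on the numbers of local
Petrovskii lacunas at the singular points of types $P_8^1$, $P_8^2$, $\pm X_9$,
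$X_9^1$, $X_9^2$, $J_{10}^1$, $J_{10}^3$. The known proofs rest on a computer
enumeration of morsifications. Ours uses neither this enumeration nor
intersection matrices of vanishing cycles. Its main tools are the positivity
of the Gelfand--Leray form on the cycle of real points and one intersection
index in a cubic threefold.
\end{abstract}
\maketitle

\section{Introduction}

The principal fundamental solution of a hyperbolic operator with constant
coefficients in $\R^N$ is analytic outside a conic hypersurface, the {\em
wavefront}. From some sides it can approach the wavefront without developing
any singularity. I.G.~Petrovskii \cite{Pe} found that such behavior is
controlled by homology classes of complex algebraic varieties. Atiyah, Bott and
G\aa rding \cite{ABG} put his theory into a local form.

\begin{definition}
Remove the wavefront from a small neighborhood of one of its points. A
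component of the remaining set is a (holomorphic) {\em local lacuna} if the
fundamental solution agrees on it with a function analytic in the whole
neighborhood.
\end{definition}

V.A.~Vassiliev \cite{V16} counted the local lacunas of strictly hyperbolic
operators at the {\em parabolic} singular points of wavefronts. We give a new
proof of his theorem.

\subsection{Earlier work on local lacunas}

Non-singular points of wavefronts were treated by Davydova and Borovikov, the
points $A_2$ and $A_3$ by G\aa rding, and all simple singularities by Vassiliev
\cite{V86}; see \cite{APLT} for this history and for the first results in the
parabolic case.

The result of \cite{V16} is Table \ref{main}. Its eight cells marked with an
asterisk were obtained by a program which runs through all combinatorially
possible morsifications of a singularity (more than half a million of them for
$J_{10}^1$). The input of this program is an intersection matrix of vanishing
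cycles, which takes a separate calculation in the case $P_8^2$. Most of the
other cells were obtained from explicit formulas for the Petrovskii classes in
bases of vanishing cycles.

Later Vassiliev \cite{V22}, \cite{V25} listed all components of the complements
of parabolic discriminants, again with a computer. This gave him also the exact
numbers in the cells containing inequalities; that refinement is not considered
here.

\begin{table}[ht]
\caption{Local lacunas of parabolic singularities}\label{main}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & I & II & III & IV \\
Class & $N$ even & $N$ even & $N$ odd & $N$ odd \\
 & $i_+$ even & $i_+$ odd & $i_+$ even & $i_+$ odd \\ \hline
$P_8^1$ & $0^*$ & $0^*$ & $\ge 2$ & 0 \\
$P_8^2$ & $0^*$ & $0^*$ & $\ge 2$ & 0 \\
$\pm X_9$ & $1^*$ & 0 & $\ge 2$ & 0 \\
$X_9^1$ & 0 & 0 & 0 & 0 \\
$X_9^2$ & 0 & $\ge 4$ & 0 & 0 \\
$J_{10}^3$ & $0^*$ & $\ge 1$ & 0 & 0 \\
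$J_{10}^1$ & $0^*$ & $0^*$ & 0 & 0 \\ \hline
\end{tabular}
\end{table}

\subsection{Parabolic functions and their deformations}

Locally, the projectivized wavefront of a strictly hyperbolic operator is the
{\em discriminant} of a deformation $\{f_\lambda\}$ of a real analytic function
$f$ in $n=N-2$ variables, that is, the set of those $\lambda$ for which $0$ is
a critical value of $f_\lambda$. Let the critical point of $f$ be isolated.
Then a local component of the complement of the discriminant is a local lacuna
exactly when a certain homology class vanishes on it \cite{ABG}, \cite{V86}.
This class is $\Pev(f_\lambda)$ for even $N$ and $\Podd(f_\lambda)$ for odd
$N$; both are defined in \S\ref{classes}. As in \cite{V16}, for an arbitrary
deformation this vanishing is the definition of a local lacuna.

A parabolic function has the normal form $\varphi+Q$, where $Q$ is a
non-degenerate quadratic form in the variables not occurring in $\varphi$. We
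write $i_+$ for the positive inertia index of $Q$. For the classes $P_8^1$ and
$P_8^2$, $\varphi$ is a cubic form in three variables which defines a
non-singular plane curve with one or two real components, respectively. For the
other classes $\varphi$ is as follows:
$$
\begin{array}{lll}
+X_9 & x^4+\alpha x^2y^2+y^4, & \alpha>-2,\ \alpha\ne 2,\\
X_9^1 & xy(x^2+\alpha xy+y^2), & \alpha^2<4,\\
X_9^2 & xy(x+y)(x+\alpha y), & 0<\alpha<1,\\
J_{10}^3 & x(x-y^2)(x-\alpha y^2), & 0<\alpha<1,\\
J_{10}^1 & x(x^2+\alpha xy^2+y^4), & \alpha^2<4.
\end{array}
$$
The class $-X_9$ consists of the functions $-(\varphi+Q)$ with $\varphi$ of
class $+X_9$; here $i_+$ still refers to $Q$. A change of sign of a function
does not affect the vanishing of its Petrovskii classes, so we need not treat
$-X_9$ separately.

\begin{theorem}[\cite{V16}]\label{thm}
For every versal deformation of a parabolic critical point, the number of local
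lacunas is as stated in Table \ref{main}. The zeros of this table are valid for
all deformations. A deformation of a function $f$ of class $\pm X_9$ which
contains the functions $f+\mathrm{const}$ has at least one local lacuna in each
of the cases {\rm I} and {\rm III}.
\end{theorem}

Apart from the basic theory of versal deformations and Milnor fibers
\cite{AGV}, we use two classical facts.

\begin{itemize}
\item[(A)] The intersection form on the second homology group of the Milnor
fiber of an $X_9$ singularity in three variables is negative semidefinite
\cite{Ar73}, \cite{AGV}.
\item[(B)] A non-singular real cubic surface either has real part
$\RP^2\sqcup S^2$, or is the projective plane blown up at $6-2k$ real points
and $k$ pairs of conjugate non-real points, $0\le k\le 3$. This is
Schl\"afli's classification; see \cite{Se}, \cite{Ko}.
\end{itemize}

In \S\ref{prelim} we get rid of the form $Q$. All zeros of the table, except
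those for $P_8$ with even $N$, are proved in \S\ref{obstr}. The lacunas are
constructed in \S\ref{realiz}. The remaining zeros are proved in \S\ref{p8},
and the entry 1 in \S\ref{last}.

\begin{remark}
The main new steps are Propositions \ref{curve}, \ref{odd} and \ref{cubic},
which replace the program. Several other ingredients are borrowed. Pushing
$\R^n$ into the complex domain along vector fields is the method of \cite{ABG}.
Proposition \ref{stab}(a) is known \cite{APLT}; we include a proof. The
boundary obstruction behind Proposition \ref{surface} is taken from \cite{V16}.
So are, up to the choice of constants, the perturbations in \S\ref{realp8} and
\S\ref{realx9}, and the criterion of Lemma \ref{hyp}(b), which goes back to
\cite{Pe}. Holomorphic forms are used to restrict orientations of real curves
in \cite{Or}, and the use of the class of a real surface modulo 2 goes back to
\cite{Ar71}. The threefold of \S\ref{p8} is known in complex geometry as a
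cubic with an Eckardt point, see \cite{CZ}.
\end{remark}

\section{The two local Petrovskii classes}\label{prelim}

\subsection{The standard deformation}\label{standard}

The polynomial $\varphi$ is quasihomogeneous of degree 1 with the weights
$\nu_j$ equal to $(\frac13,\frac13,\frac13)$ for $P_8$, $(\frac14,\frac14)$ for
$X_9$ and $(\frac13,\frac16)$ for $J_{10}$. The variables of $Q$ have weight
$\frac12$. Let $\varphi_\lambda$ be the sum of $\varphi$ and a real polynomial
of weighted degree $\le1$, whose vector of coefficients $\lambda$ runs through
a small open ball $\Lambda$ centered at 0. Such polynomials span the local
algebra of $\varphi$, so the deformation $\varphi_\lambda+Q$ is versal. Its
discriminant $\Sigma\subset\Lambda$ does not depend on $Q$.

Up to equivalence, every deformation is induced from this one, and any two
versal deformations differ only by dummy parameters. Hence it suffices to prove
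Table \ref{main} for the deformation $\varphi_\lambda+Q$; the zeros then hold
for all deformations.

We include in $\Sigma$ those $\lambda$ for which the variety
$\varphi_\lambda=0$ has only non-real singular points. Such points come in
pairs, while a generic point of the complex discriminant gives just one
singular point. So these $\lambda$ form a set of codimension $\ge2$, which has
no effect on the count of components.

Let $g=\varphi_\lambda+Q$, $\lambda\notin\Sigma$, be a function in $n\ge2$
variables. By quasihomogeneity we may take the unit ball $B\subset\C^n$ as the
Milnor ball. Let $V=g^{-1}(0)\cap B$ be the Milnor fiber, and $\R V=V\cap\R^n$
its real part.

For $t\ge1$ the polynomial $t^{-1}g(t^{\nu_1}x_1,\dots,t^{\nu_n}x_n)$ again
belongs to our family, so its zero set is transversal to $\partial B$.
Therefore the whole affine variety $g^{-1}(0)$ is non-singular and is obtained
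from $V$ by attaching an open collar. If $Z$ is a compact variety and
$g^{-1}(0)=Z\setminus Z_\infty$ for a closed subvariety $Z_\infty$, we get
\begin{equation}\label{global}
H_{n-1}(Z,Z_\infty)\simeq H_{n-1}(V,\partial V)
\end{equation}
with any coefficients. This isomorphism is the restriction of cycles to $B$.

\subsection{The classes as intersection indices}\label{classes}

The {\em even Petrovskii class} $\Pev(g)\in H_{n-1}(V,\partial V)$ is the class
of $\R V$, oriented by the Gelfand--Leray form
$$\omega=dx_1\wedge\dots\wedge dx_n/dg .$$

Let $v$ be a vector field on $\R^n$ transversal to $\R V$. For small $\delta>0$
the graph $\Gamma(v)=\{x+i\delta v(x)\}$ misses $V$. Oriented as $\R^n$, it
defines a class in $H_n(B\setminus V,\partial B\setminus V)$. Put
$\Pi_\pm=\Gamma(\pm\nabla g)$. The {\em odd Petrovskii class}
$\Podd(g)\in H_{n-1}(V,\partial V)$ is the class whose Leray tube is
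$\Pi_++\Pi_-$.

The class of $\Gamma(v)$ depends only on the sides to which $v$ points along
the components of $\R V$. If $v$ is supported near $\R V$, then reversing it
near one component does not change the chain $\Gamma(v)+\Gamma(-v)$. Hence for
every transversal field $v$ there is a homology
\begin{equation}\label{anyv}
\Pi_++\Pi_-\sim\Gamma(v)+\Gamma(-v).
\end{equation}

By Poincar\'e duality, the elements of $H_{n-1}(V,\partial V)$ are the
integer-valued linear functions on the lattice $H_{n-1}(V)\simeq H_n(B,V)$. For
$T\in H_n(B,V)$ let $p_\pm(T)$ be the intersection index of $T$ with $\Pi_\pm$.
Then, up to overall signs,
\begin{equation}\label{pm}
\Podd=p_++p_-,\qquad \Pev=p_+-p_- .
\end{equation}
The first equality restates the definition. The second holds because
$\Pi_+-\Pi_-$ bounds the chain $\{x+is\nabla g(x):|s|\le\delta\}$, which meets
$V$ transversally along the oriented cycle $\R V$. In particular,
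$\Pev\equiv\Podd \pmod 2$.

\subsection{Adding a quadratic form}

\begin{proposition}\label{stab}
Let $q=\sum_{j=1}^m\epsilon_ju_j^2$, $\epsilon_j=\pm1$, be a form in new
variables, with $k$ positive squares.

{\rm (a)} Let $m$ be even. There is an isomorphism of homology groups which, up
to signs, takes the pair $(\Pev(g+q),\Podd(g+q))$ to $(\Pev(g),\Podd(g))$ if
$k$ is even, and to $(\Podd(g),\Pev(g))$ if $k$ is odd.

{\rm (b)} For any $m$, if $\Pev(g+q)=0$ then $\Pev(g)\equiv0\pmod 2$.
\end{proposition}

{\it Proof.} Let $L\subset\C^m$ be the real span of the vectors
$\sqrt{\epsilon_j}\,e_j$. The form $q$ is positive definite on $L$; let
$D\subset L$ be the disc $q\le1$. Represent a class in $H_n(B,V)$ by a chain
$T$ lying near the origin, and put
$$\sigma T=\{(x,u):\ x\in T,\ u\in\sqrt{-g(x)}\,D\}.$$
The boundary of $\sigma T$ lies in the variety $g+q=0$. If $m$ is even, the
orientation of the disc does not depend on the choice of the root, and
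$\sigma T$ is an integral relative cycle. In general it is a relative cycle
modulo 2.

For even $m$ the map $\sigma$ is the usual suspension isomorphism. Indeed, we
may assume that $g$ is a Morse function. Then $\sigma$ takes the Lefschetz
thimble of $g$ along a path to the thimble of $g+q$ along the same path: this
is evident for levels close to the critical value, and persists along the path.
So $\sigma$ takes a basis to a basis.

We have $\Pi_\pm(g+q)=\Pi_\pm(g)\times L_\pm$, where $L_\pm$ is the real span
of the vectors $(1\pm2i\delta\epsilon_j)e_j$. Note that $\im q>0$ on
$L_+\setminus0$. So, if $c\ne0$ and $\im c\le0$, the planes $\sqrt c\,L$ and
$L_+$ meet only at 0. For even $m$ their intersection index $\kappa_+=\pm1$ is
the same for all such $c$, by continuity. On $\Pi_+(g)$ we have $g\neq0$ and
$$\im g=\delta|\nabla g|^2+O(\delta^3|\nabla g|^3)\ge0,$$
so we can take $c=-g(x)$. Thus, for $T$ in general position, the intersection
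of $\sigma T$ with $\Pi_+(g+q)$ is transversal and consists of the points
$(x,0)$, $x\in T\cap\Pi_+(g)$. The same holds for $\Pi_-$. By (\ref{pm}) this
proves (b). For even $m$ it gives $p_\pm(\sigma T)=\kappa_\pm p_\pm(T)$.

Both $\kappa_+$ and $\kappa_-$ can be calculated at $c=1$, one coordinate at a
time. The oriented lines $(1\pm2i\delta)\R$ cross $\R$ with opposite signs, and
cross $i\R$ with equal signs. Hence $\kappa_-=(-1)^k\kappa_+$, and (a) follows
from (\ref{pm}). \hfill $\Box$

\begin{corollary}\label{red}
Let $g=\varphi_\lambda$, $\lambda\notin\Sigma$. The function $g+Q$ lies in a
local lacuna if and only if the following class vanishes:
$$
\begin{array}{l|cccc}
 & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV}\\ \hline
P_8 & \Pev(g-w^2) & \Pev(g+w^2) & \Podd(g) & \Pev(g)\\
X_9,\ J_{10} & \Pev(g) & \Podd(g) & \Pev(g+w^2) & \Pev(g-w^2)
\end{array}
$$
\end{corollary}

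{\it Proof.} If the rank of $Q$ is even, apply Proposition \ref{stab}(a) to
$q=Q$. If it is odd, write $Q=\mp w^2+q$, where $q$ has an even number of
positive squares; the upper sign corresponds to even $i_+$. This gives the
table, with $\Podd(g\mp w^2)$ in the last two cells of the second row. Finally,
the functions $(g\mp w^2)+(u_1^2-u_2^2)$ and $(g\pm w^2)\mp(u_1^2+u_2^2)$
differ only by the names of the variables. So $\Podd(g\mp w^2)$ and
$\Pev(g\pm w^2)$ vanish simultaneously. \hfill $\Box$
\medskip

From now on $g$ stands for $\varphi_\lambda$, $\lambda\notin\Sigma$.

\section{Obstructions to local lacunas in two and three variables}
\label{obstr}

\subsection{The even class in three variables}

Let $\psi=\varphi$ in the case $P_8$, and $\psi=\varphi\pm w^2$ in the other
cases. This is a function of three variables whose weights add up to 1.

\begin{proposition}\label{surface}
If $\psi$ has a real zero other than the origin, then $\Pev\ne0$ for all small
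non-discriminant perturbations of $\psi$.
\end{proposition}

{\it Proof.} We show that the boundary of $\Pev$ in $H_1(\partial V)$ is not
zero. The pair $(\partial V,\partial\R V)$ is isotopic to $(K,\R K)$, where
$K=\psi^{-1}(0)\cap\partial B$. The curve $\R K$ is not empty, by
quasihomogeneity.

Let $\omega$ be the Gelfand--Leray form on $\psi^{-1}(0)\setminus0$, and
$E=\sum\nu_jx_j\,\partial/\partial x_j$ the Euler field, which is tangent to
this surface. The 1-form $\eta=\iota_E\omega$ is closed, since
$d\eta=L_E\omega=(\sum\nu_j-1)\,\omega=0$. The field $E$ points out of $B$, so
$\eta$ defines the boundary orientation of $\R K$. Hence $\int_{\R K}\eta>0$,
and $\R K$ is not homologous to zero in $K$. \hfill $\Box$
\medskip

The hypothesis fails only for $\varphi+w^2$ with $\varphi$ of class $+X_9$.
This proves all zeros in columns III and IV.

\subsection{The even class in two variables}

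\begin{proposition}\label{curve}
For all the classes $X_9$ and $J_{10}$, $\Pev(g)=0$ if and only if $\R V$ is
empty.
\end{proposition}

{\it Proof.} Put $(k,r)=(1,4)$ for $X_9$ and $(k,r)=(2,3)$ for $J_{10}$. After
a real linear change of coordinates in the case $X_9$, we may assume that
$\varphi$ contains the monomial $x^r$. Substitute $x=\xi s^{-k}$, $y=s^{-1}$.
Then $g=s^{-kr}h(\xi,s)$, where $h$ is a polynomial and $h(\xi,0)$ has $r$
simple roots. Adding the set $Z_\infty$ of these $r$ points to the curve $g=0$,
we obtain a compact Riemann surface $Z$. The form
$$\omega=\frac{dy}{g_x}=-\frac{s^{kr-k-2}\,ds}{h_\xi}$$
is holomorphic on all of $Z$, because $kr-k-2>0$. So its integral is well
defined on $H_1(Z,Z_\infty)$. Under (\ref{global}) the class $\Pev(g)$
corresponds to the real curve $g=0$ oriented by $\omega$. The integral of
$\omega$ over this curve is positive unless the curve is empty. The converse
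implication is trivial. \hfill $\Box$
\medskip

If $\varphi$ is not of class $+X_9$, it changes sign, and $\R V$ is not empty.
This proves the zeros in column I for $X_9^1$, $X_9^2$, $J_{10}^3$ and
$J_{10}^1$.

\subsection{The odd class in two variables}

\begin{proposition}\label{odd}
For the classes $+X_9$, $X_9^1$ and $J_{10}^1$, always $\Podd(g)\ne0$.
\end{proposition}

{\it Proof.} Suppose that $\Podd(g)=0$. Let $\gamma=\partial T$ be a closed
curve in $V\setminus\R^2$. The cycles $\Pi_\pm$ are arbitrarily close to
$\R^2$, so both numbers $p_\pm(T)$ equal the linking number of $\gamma$ with
$\R^2$. Up to sign, this is the winding number of the plane curve $\im\gamma$
around the origin. By (\ref{pm}), all such winding numbers are zero.

In the cases $+X_9$ and $X_9^1$ the form $\varphi$ vanishes on a non-real
complex line $\ell$. The map $\im:\ell\to\R^2$ is a real linear isomorphism. So
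the circle $\ell\cap\partial B$ has winding number $\pm1$, and so does the
nearby component of $\partial V$. This is a contradiction.

In the case $J_{10}^1$ the real zero set of $\varphi$ is one line. Hence $\R V$
consists of one arc and possibly some ovals. If $z(t)$ is a regular analytic
periodic parametrization of an oval, then $z(t+i\varepsilon)$ is a closed curve
in $V\setminus\R^2$ with imaginary part $\varepsilon z'(t)+O(\varepsilon^3)$.
Its winding number is $\pm1$, since the tangent to an oval makes one full turn.
So there are no ovals, and $\R V$ is a single arc.

Since $\Pev\equiv\Podd=0\pmod2$, no closed curve in $V$ crosses this arc
exactly once. Thus the arc separates the connected oriented surface $V$, and
modulo $\partial V$ it bounds one of the two parts. So $\Pev(g)=0$, contrary to
Proposition \ref{curve}. \hfill $\Box$
\medskip

This proves the zeros in column II for $\pm X_9$, $X_9^1$ and $J_{10}^1$.

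\section{Construction of the local lacunas}\label{realiz}

\begin{lemma}\label{hyp}
Either of the following conditions implies $\Podd(g)=0$.

{\rm (a)} For some real vector $e\ne0$ and every $x\in B\cap\R^n$, all roots of
the polynomial $s\mapsto g(x+se)$ are real and simple.

{\rm (b)} The number $n$ of variables of $g$ is odd, $g(0)\ne0$, and for every
$x\in\R^n\setminus0$ all roots of the polynomial $s\mapsto g(sx)$ are real and
simple.
\end{lemma}

{\it Proof.} (a) Apply (\ref{anyv}) to the constant field $v=e$. The planes
$\R^n\pm ise$ miss $V$ for all $s>0$ and leave $B$ for large $s$. So both
cycles $\Gamma(\pm v)$ are homologous to zero.

(b) Apply (\ref{anyv}) to the field $v(x)=x$. Then
$\Gamma(\pm v)=e^{\pm i\theta}\R^n$ with small $\theta>0$. The planes
$e^{it}\R^n$, $0<t<\pi$, miss $V$. Hence
$\Gamma(v)\sim e^{i(\pi-\theta)}\R^n=(-1)^n\Gamma(-v)$. \hfill $\Box$
\medskip

Below, $\tau>0$ is arbitrarily small, and $c>0$ is a generic number which is
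sufficiently small with respect to $\tau$. Genericity keeps our functions off
$\Sigma$. We distinguish components of $\Lambda\setminus\Sigma$ by the real
sets $\{g\le0\}\cap B$, which change by an isotopy along any component.

\subsection{Two lacunas for $P_8^1$ and $P_8^2$}\label{realp8}

Put $g=\varphi+\tau(x_1^2+x_2^2+x_3^2)-c$. Let $M$ be the maximum of
$|\varphi|$ on the real unit sphere, and $\rho=\tau/(2M)$. For a real unit
vector $x$ the polynomial $g(sx)=\varphi(x)s^3+\tau s^2-c$ is negative at $s=0$
and positive at $s=\pm\rho$. So it has a root in $(-\rho,0)$, a root in
$(0,\rho)$ and, if $\varphi(x)\ne0$, a third real root outside $[-\rho,\rho]$.
By Lemma \ref{hyp}(b), $\Podd$ vanishes for $g$, and also for the perturbation
$\tilde g(x)=-g(-x)$ of $\varphi$.

The set $\{g\le0\}\cap B$ has a component inside the sphere of radius $\rho$.
The set $\{\tilde g\le0\}\cap B$ contains this sphere and meets every ray from
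the origin in an interval. So it is connected, and it reaches $\partial B$.
Thus $g$ and $\tilde g$ give two different lacunas in column III.

\subsection{Two lacunas for $+X_9$}\label{realx9}

For $g=\varphi+c$ neither $g$ nor $g+w^2$ has real zeros. So $g$ lies in a
lacuna in both cases I and III. This also proves the last statement of Theorem
\ref{thm}.

Now let $g=\varphi-\tau(x^2+y^2)+c$. On every real ray from the origin $g$ has
the form $as^4-\tau s^2+c$ with $a>0$, and has exactly two simple positive
roots. So $\{g\le0\}$ is a small annulus, and the real part of the Milnor fiber
of $g+w^2$ is a torus. Multiplication by $i$ identifies its tangent and normal
bundles, so its self-intersection index is zero. By (A), a class of square zero
is orthogonal to all classes. This means that $\Pev(g+w^2)=0$. We get a second
lacuna in column III, since here $\{g\le0\}$ is not empty.

\subsection{Lacunas for $X_9^2$ and $J_{10}^3$}

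In suitable linear coordinates $\varphi=A\prod_{j=1}^r(x-a_jy^k)$ with distinct
real $a_j$, where $(k,r)=(1,4)$ or $(2,3)$. In the case $X_9^2$ the $x$-axis
can be any line through 0 other than the four lines $\varphi=0$. Let $S(y)$ be
the tridiagonal $r\times r$ matrix with the numbers $a_jy^k$ on the main
diagonal and $\tau$ on the two adjacent ones. Put
$$g=A\det\bigl(xI-S(y)\bigr)+c .$$
For real $y$ the eigenvalues of the symmetric matrix $S(y)$ are real. They are
simple, because an eigenvector is determined by its first coordinate. So
condition (a) of Lemma \ref{hyp} holds with $e=(1,0)$ for $c=0$, and hence for
small $c$. This gives a lacuna in column II for both classes.

In the case $X_9^2$ the curve $\R V$ has eight endpoints, one near each of the
eight rays forming the real set $\varphi=0$. The way in which $\R V$ joins
these rays in pairs is an invariant of a component of $\Lambda\setminus\Sigma$.
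For our $g$ the curve $\R V$ consists of four disjoint arcs, close to the
graphs of the eigenvalues. The $j$-th arc joins the $j$-th ray from the left in
the half-plane $y<0$ to the $j$-th ray from the left in the half-plane $y>0$.
So two neighboring rays are joined exactly when the sector between them
contains a half of the $x$-axis. There are four pairs of opposite sectors in
which this axis can be placed, and they give four different lacunas.

\section{No lacunas for $P_8$ singularities with even $N$}\label{p8}

\begin{proposition}\label{cubic}
For the classes $P_8^1$ and $P_8^2$, always $\Pev(g\pm w^2)\ne0$.
\end{proposition}

{\it Proof.} Since $g+w^2=-(-g-w^2)$ and $-\varphi$ is again of class $P_8$, it
is enough to consider $g-w^2$. Suppose that $\Pev(g-w^2)=0$. Put
$\hat g(x,t)=t^3g(x/t)$, where $x=(x_1,x_2,x_3)$, and
$$X=\{\hat g(x,t)=0\}\subset\CP^3,\qquad
Y=\{\hat g(x,t)=tw^2\}\subset\CP^4 .$$
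The cubic surface $X$ is non-singular, because so are its affine part and its
section $C=\{t=\varphi(x)=0\}$. We identify $X$ with $Y\cap\{w=0\}$. The
section $Y_\infty=Y\cap\{t=0\}$ is the cone over $C$ with vertex
$o=(0:0:0:0:1)$. The only possible singular point of $Y$ is therefore $o$. But
there the derivative of $\hat g-tw^2$ in $t$ is not zero, so $Y$ is
non-singular. We will show that the real part $\R X$ of $X$ has two
incompatible properties.
\smallskip

{\it Step 1: the Euler characteristic $\chi(\R X)$ equals $\pm1$.} Consider two
closed 3-manifolds in $Y$,
$$Y_1=\{x,\,t,\,w\ \text{real}\},\qquad Y_2=\{x,\,t,\,iw\ \text{real}\}.$$
Let $\omega$ be the Gelfand--Leray form of $g-w^2$. In each standard affine
chart of $\CP^4$ it equals $\pm t^{-2}$ times the Gelfand--Leray form of the
equation of $Y$ in this chart. The exponent is even, so $\omega$ orients the
whole of $Y_1$, and $\omega/i$ orients the whole of $Y_2$.

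By our assumption and (\ref{global}), the class $[Y_1]\in H_3(Y)$ comes from
$H_3(Y_\infty)$. The involution $w\mapsto-w$ acts trivially on $H_3(Y_\infty)$,
being joined to the identity by the rotations $w\mapsto e^{i\theta}w$ of the
cone. On the other hand, it preserves $Y_1$ and takes $\omega$ to $-\omega$.
Hence $[Y_1]=-[Y_1]$, and the intersection index $Y_1\cdot Y_2$ is zero.

Now we calculate this index directly. We have $Y_1\cap Y_2=\R X\sqcup\{o\}$.
Near $o$ the functions $x_j/w$ are coordinates on $Y$. They are real on $Y_1$
and imaginary on $Y_2$, so $o$ contributes $\pm1$.

Near a point of $\R X$, in a standard affine chart, the equation of $Y$
expresses one of the three coordinates on $\CP^3$ as a real analytic function
of the other two, $y_1$ and $y_2$, and of $w^2$. In the coordinates
$(y_1,y_2,w)$ we have
$$Y_1=\R^2\times\R,\qquad Y_2=\R^2\times i\R,\qquad
\omega=t^{-2}a(y,w^2)\,dy_1\wedge dy_2\wedge dw ,$$
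where $a$ is real analytic and does not vanish. Order $y_1,y_2$ so that $a>0$.
Then $Y_1$ is oriented by $(y_1,y_2,\re w)$ and $Y_2$ by $(y_1,y_2,\im w)$.
Thus the oriented local picture is the same at all points of $\R X$.

Take a vector field $\xi$ on $\R X$ with non-degenerate zeros, and shift $Y_1$
slightly near $\R X$ in the direction $i\xi$. The intersection points which
remain near $\R X$ are the zeros of $\xi$. Each contributes its index
multiplied by a sign, and this sign is the same for all of them because it is
determined by the local picture. By the Poincar\'e--Hopf theorem,
$$0=Y_1\cdot Y_2=\pm\chi(\R X)\pm1 .$$

{\it Step 2: every complex line on $X$ has a real point.} By Proposition
\ref{stab}(b), $\Pev(g)\equiv0\pmod2$. By (\ref{global}), the class
$[\R X]\in H_2(X;\Z_2)$ then comes from $H_2(C;\Z_2)$, so it is 0 or $[C]$. Its
square is $\chi(\R X)\bmod2$, which is not zero by Step~1. So $[\R X]$ is the
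class of a plane section modulo 2. It has odd intersection index with every
line on $X$, and hence every line meets $\R X$.
\smallskip

In the list (B) the Euler characteristic of the real part is 3 or $2k-5$. By
Step~1, $X$ is a blown up plane with $k=2$ or $k=3$. But the exceptional line
over a non-real point has no real points, contrary to Step~2. \hfill $\Box$
\medskip

This proves the zeros in columns I and II for $P_8^1$ and $P_8^2$.

\section{Uniqueness of the lacuna for $\pm X_9$ with even $N$}\label{last}

Only the entry 1 in column I remains. Let $\varphi$ be of class $+X_9$. All
functions $\varphi_\lambda$ are positive on $\partial B\cap\R^2$. So, by
Corollary \ref{red} and Proposition \ref{curve}, the union of all local lacunas
in case I is $U\setminus\Sigma$, where
$$U=\{\lambda\in\Lambda:\ \varphi_\lambda>0\ \text{on}\ B\cap\R^2\}.$$
The set $U$ is open, convex and non-empty. For $\lambda\in U\cap\Sigma$ all
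singular points of the curve $\varphi_\lambda=0$ are non-real, so $U\cap\Sigma$
has codimension at least 2 (see \S\ref{standard}). Hence $U\setminus\Sigma$ is
connected, and there is exactly one lacuna. Theorem \ref{thm} is proved.
\hfill $\Box$

\end{document}
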